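\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\G}{\Gamma}
\newcommand{\s}{\sigma}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\title[$\SL(3,\CC)$-characters of torus knots]
{The $\SL(3,\CC)$-character variety of torus knots:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
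Mu\~noz and Porti determined the components of the $\SL(3,\CC)$-character
variety of the torus knot group $\langle x,y \,|\, x^n=y^m\rangle$. We give a
short proof of their theorem, based on matrix normal forms and one double count.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Character varieties became a tool of $3$-dimensional topology with the work of
Culler and Shalen \cite{CS}. Torus knots are among the few knots for which they
can be written down in full. For $\SL(2,\CC)$ this is done in \cite{MO,Mu}. For
$\SL(3,\CC)$, Heusener and Porti \cite{HP} treated the trefoil, and Mu\~noz and
Porti \cite{MP} treated all torus knots. Later work deals with the motive in
rank $4$ \cite{GM,dA} and with the group $\mathrm{SU}(3)$ \cite{GMM}.

The aim of this note is to simplify the proof of the main theorem of \cite{MP}.
To state it, let $\cV\subset(\PP^2)^3$ be the open set of non-collinear triples
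of points such that no point is a vertex of the coordinate triangle and no two
points lie on the same coordinate line. The torus $(\CC^*)^2$ acts on $\cV$ by
rescaling the first two homogeneous coordinates of $\PP^2$.

\begin{theorem}[Mu\~noz--Porti]\label{thm:main}
Let $m,n\geq1$ be coprime, with $m$ odd. The $\SL(3,\CC)$-character variety
$\cX_3$ of the $(m,n)$ torus knot is the disjoint union of the following locally
closed subvarieties, whose closures are its irreducible components.
\begin{enumerate}
\item The totally reducible characters form one copy of $\CC^2$.
\item The partially reducible characters form $[\frac{n-1}2][\frac{m-1}2]$
copies of $(\CC-\{0,1\})\times\CC^*$ and, when $n$ is even, a further $(m-1)/2$
copies of $\{(u,v)\in\CC^2 \,|\, v\neq0,\ v\neq u^2\}$.
\item The irreducible characters form $\frac1{12}(n-1)(n-2)(m-1)(m-2)$ copies of
the $4$-dimensional variety $\cV/(\CC^*)^2$, and $\frac12(n-1)(m-1)(n+m-4)$
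copies of $(\CC^*)^2-\{s_1+s_2=1\}$.
\end{enumerate}
If $m,n\geq2$, the variety $\cX_3$ determines $m,n$ up to order.
\end{theorem}

We quote \cite{MP} by the numbering of its first arXiv version. The hypothesis
``$n$ odd'' printed there should read ``$m$ odd'', since the statement goes on to
treat even $n$. The last assertion has to exclude the unknot, as $\cX_3=\CC^2$
whenever $m=1$ or $n=1$. The model $\cV/(\CC^*)^2$ is that of
\cite[Remark 8.5]{MP}.

As in \cite{MP}, we sort representations by their eigenvalues. The three long
steps of that proof are replaced as follows.
\begin{itemize}
\item In \cite{MP} the two numbers in (3) come from two different arguments: a
summation over residue classes (Theorem 6.1) and a case analysis modulo $3$
(Proposition 8.2). In \cite{GM} a uniform formula in rank $r$ is proved for $r$
prime to $mn$, and by generating functions for $r\leq4$. Here a double count
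gives the formula for all ranks and multiplicities, with no cases
(Lemma \ref{lem:count}).
\item In \cite{MP} part (2) is reached by computing the character varieties for
$\SL(2,\CC)$, $\PGL(2,\CC)$ and $\GL(2,\CC)$ in turn, the last two as quotients
by an involution (Propositions 7.1--7.3). Here both kinds of component are read
off one $2\times2$ normal form, and no quotient is taken
(Proposition \ref{prop:PR}).
\item In \cite{MP} the integers $m,n$ are recovered from the class of $\cX_3$ in
the Grothendieck ring (Theorem 8.3, Corollary 8.4). Here we only need the number
of irreducible components of each dimension (Corollary \ref{cor:mn}).
\end{itemize}
We also invert each parametrization by means of traces, so that it is seen to be
an isomorphism of varieties. No result on representations of torus knot groups
is assumed.

\medskip
\noindent\textbf{Sources.}
Several ingredients are borrowed. The twisting action of $\CC^*$ appears in
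\cite{MP}, and rescaling to representations of $\ZZ_n*\ZZ_m$ is used in
\cite{AL,GM,dA}. The use of Schur's lemma in Lemma \ref{lem:schur} follows
\cite{GM}. The abelianization is used for the totally reducible locus in
\cite{FL}. Rank $2$ components are labelled by ratios of eigenvalues in
\cite[Section 4]{GMM}, for the group $\mathrm U(2)$. The proof of
Proposition \ref{prop:dim2} is in the spirit of Levelt's rigidity theorem for
hypergeometric groups (see \cite{BH}). The description of torus invariants by
cycles in Proposition \ref{prop:dim4} is the simplest case of \cite{LP}.

\section{Families of representations and their characters}\label{sec:character}

Let $\G$ be a finitely generated group, and let $X$ be the set of characters
$\chi_\rho=\tr\circ\rho$ of representations $\rho:\G\to\SL(3,\CC)$. We use the
following standard facts \cite[Chapter 1]{LM}.
\begin{itemize}
\item $X$ is an affine algebraic set, and its coordinate ring is generated by
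the functions $\chi\mapsto\chi(\gamma)$, $\gamma\in\G$.
\item Two representations have the same character if and only if their
semisimplifications are conjugate.
\item The characters of irreducible representations form an open subset of $X$.
\end{itemize}
A character is \emph{totally reducible}, \emph{partially reducible} or
\emph{irreducible} when the irreducible summands of its semisimple
representation have ranks $(1,1,1)$, $(2,1)$ or $(3)$, respectively. We extend
representations and characters linearly to the group algebra $\CC\G$. All
subvarieties carry the reduced structure.

\begin{lemma}\label{lem:family}
Let $Y\subset\CC^N$ be locally closed, and let $\rho_p$, $p\in Y$, be
representations in $\SL(3,\CC)$ whose entries are regular functions of $p$. Put
$f(p)=\chi_{\rho_p}$. Suppose that there are an open set $U\subset X$ containing
$f(Y)$ and a morphism $g:U\to\CC^N$ with $g(f(p))=p$ for all $p\in Y$. Then $f$
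is an isomorphism onto a locally closed subvariety of $X$.
\end{lemma}

\begin{proof}
The map $f$ is a morphism. Its image is the closed subset of the locally closed
set $g^{-1}(Y)$ defined by $f(g(\chi))=\chi$, and on it $g$ is inverse to $f$.
\end{proof}

\section{Eigenvalues of representations of torus knot groups}\label{sec:torus}

From now on $\G=\langle x,y\,|\,x^n=y^m\rangle$ is the group of the $(m,n)$ torus
knot, with $m$ odd, so that $X=\cX_3$. A representation is a pair of invertible
matrices $(A,B)=(\rho(x),\rho(y))$ with $A^n=B^m$. Fix integers $k,l$ with
$km+ln=1$. For $a,b\in\CC^*$ we have
\begin{equation}\label{eqn:t}
a^n=b^m \iff (a,b)=(t^m,t^n)\ \text{ for a unique } t\in\CC^*,
\text{ namely } t=a^kb^l .
\end{equation}

\begin{lemma}\label{lem:schur}
Let $(A,B)$ be irreducible of rank $r\geq2$. Then $A^n=B^m=\varpi\,\Id$ for some
$\varpi\in\CC^*$. The matrices $A,B$ are diagonalizable and neither is scalar.
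If $r=3$, at least one of them has distinct eigenvalues.
\end{lemma}

\begin{proof}
The matrix $A^n=B^m$ commutes with $A$ and $B$, so it is scalar by Schur's lemma.
Hence $A$ and $B$ are annihilated by polynomials with simple roots. If one of
them were scalar, or if $r=3$ and each had a plane of eigenvectors, they would
have a common eigenvector.
\end{proof}

Call a \emph{spectrum} of rank $r$ a pair $\s=(\alpha,\beta)$ of multisets
$\alpha=\{a_1,\ldots,a_r\}$, $\beta=\{b_1,\ldots,b_r\}$ in $\CC^*$ such that all
the $a_i^n$ and $b_j^m$ are equal to one number $\varpi(\s)$. Its \emph{type} is
the pair of partitions of $r$ given by the multiplicities in $\alpha$ and
$\beta$. It is \emph{unimodular} if $\prod a_i=\prod b_j=1$. The eigenvalues of
an irreducible representation in $\SL(r,\CC)$ form a unimodular spectrum.
Conversely, any two diagonalizable matrices whose eigenvalues form a unimodular
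spectrum define a representation in $\SL(r,\CC)$.

The spectra with $\varpi=1$ are easy to count, since then $\alpha$ and $\beta$
are arbitrary multisets of $n$-th and of $m$-th roots of unity. The next lemma
reduces the unimodular count to this one.

\begin{lemma}\label{lem:count}
Among the spectra of rank $r$ and of a given type, let $S$ be the set of
unimodular ones and $S'$ the set of those with $\varpi=1$. Then
$mn\,|S|=r\,|S'|$.
\end{lemma}

\begin{proof}
As $(\prod a_i)^n=\varpi^r=(\prod b_j)^m$, by \eqref{eqn:t} there is a unique
$\delta=\delta(\s)$ with $\prod a_i=\delta^m$ and $\prod b_j=\delta^n$.
Unimodular means $\delta=1$. The action
$t\cdot(\alpha,\beta)=(t^m\alpha,t^n\beta)$ of $\CC^*$ preserves types, and
$$
\varpi(t\cdot\s)=t^{mn}\,\varpi(\s),\qquad \delta(t\cdot\s)=t^r\,\delta(\s).
$$
Count the triples $(\s,t,\s')\in S\times\CC^*\times S'$ with $\s'=t\cdot\s$.
Each $\s\in S$ lies in $mn$ of them, one for each solution of
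$t^{mn}=\varpi(\s)^{-1}$. Each $\s'\in S'$ lies in $r$ of them, one for each
solution of $t^r=\delta(\s')$.
\end{proof}

\section{Components of reducible representations}\label{sec:reducible}

\begin{proposition}\label{prop:TR}
The totally reducible characters form a locally closed subvariety isomorphic to
$\CC^2$.
\end{proposition}

\begin{proof}
Define $h:\G\to\ZZ$ by $h(x)=m$, $h(y)=n$. By \eqref{eqn:t}, the representations
of rank $1$ are $\gamma\mapsto t^{h(\gamma)}$, $t\in\CC^*$. The sum of those
given by $t_1,t_2,t_3$, where $t_1t_2t_3=1$, has the same character $\chi$ as
$\gamma\mapsto C^{h(\gamma)}$, where $C$ is the companion matrix of
$$
\textstyle\prod_i(\lambda-t_i)=\lambda^3-c_1\lambda^2+c_2\lambda-1 .
$$
Here $(c_1,c_2)\in\CC^2$ is arbitrary. The element $\mu=x^ky^l$ has $h(\mu)=1$,
so $(c_1,c_2)=(\chi(\mu),\chi(\mu^{-1}))$ and Lemma \ref{lem:family} applies.
\end{proof}

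\begin{proposition}\label{prop:PR}
The partially reducible characters are the disjoint union of locally closed
subvarieties as listed in Theorem \ref{thm:main}(2).
\end{proposition}

\begin{proof}
These characters correspond bijectively to the conjugacy classes of irreducible
representations $\rho'=(A,B)$ in $\GL(2,\CC)$, through
$\rho=\rho'\oplus(\det\rho')^{-1}$. By Lemma \ref{lem:schur}, $A$ has eigenvalues
$a,\zeta a$ and $B$ has eigenvalues $b,\eta b$, where $a^n=b^m$,
$\zeta^n=\eta^m=1$ and $\zeta,\eta\neq1$. Order them so that $\zeta$ and $\eta$
have non-negative imaginary part. Then $\rho'$ determines $\zeta$ and $\eta$. It
determines $b$, because $m$ is odd and so $\eta\neq-1$. It determines $a$ if
$\zeta\neq-1$, and $a^2$ if $\zeta=-1$.

Take a basis in which $B=\diag(b,\eta b)$. It is unique up to rescaling its
vectors, so the entry $z=A_{11}$ is also determined by $\rho'$. From the trace
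and determinant of $A$ we get $A_{12}A_{21}=(z-a)(\zeta a-z)$. The only
$B$-invariant lines are the two axes, so irreducibility means
$A_{12}A_{21}\neq0$. Rescaling the basis, we reach the normal form
\begin{equation}\label{eqn:normal}
A=\begin{pmatrix} z&1\\ (z-a)(\zeta a-z)&(1+\zeta)a-z\end{pmatrix},\quad
B=\begin{pmatrix} b&0\\0&\eta b\end{pmatrix},\quad z\neq a,\zeta a .
\end{equation}
Conversely, every such pair with $a^n=b^m$ is an irreducible representation,
since $A$ has the distinct eigenvalues $a,\zeta a$ and so $A^n=a^n\Id=B^m$.
There are $(m-1)/2$ values of $\eta$, and for each we get the following families.
\begin{itemize}
\item There are $[\frac{n-1}2]$ values $\zeta\neq-1$. By \eqref{eqn:t} we can
write uniquely
$$
a=t^m,\qquad b=t^n,\qquad z=a+s(\zeta a-a),
$$
and $(s,t)$ ranges over $(\CC-\{0,1\})\times\CC^*$.
\item If $n$ is even there is also $\zeta=-1$, for which \eqref{eqn:normal}
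depends only on $a^2,b,z$. By \eqref{eqn:t} for the coprime pair $(m,n/2)$,
applied to $(a^2)^{n/2}=b^m$, we can write uniquely
$$
a^2=v^m,\qquad b=v^{n/2},\qquad z=u\,v^{(m-1)/2}.
$$
As $a^2-z^2=v^{m-1}(v-u^2)$, the pair $(u,v)$ ranges over
$\{v\neq0,\ v\neq u^2\}$.
\end{itemize}

To apply Lemma \ref{lem:family}, we recover these parameters from
$\chi=\chi_\rho$. The matrix $AB-BA$ has zero diagonal and non-zero off-diagonal
entries, so its square is a non-zero scalar. Thus $\rho$ sends
$c=(xy-yx)^2\in\CC\G$ to a non-zero multiple of $\diag(1,1,0)$. Therefore
$\chi(c)\neq0$ and
$$
\tr\rho'(\gamma)=2\chi(c\gamma)/\chi(c),\qquad \gamma\in\G .
$$
These traces give
$$
b=\frac{\tr B}{1+\eta},\qquad z=\frac{\tr(AB)-\eta b\tr A}{(1-\eta)b},
$$
together with $a=\tr A/(1+\zeta)$ if $\zeta\neq-1$, and $a^2=\frac12\tr(A^2)$ if
$\zeta=-1$. By \eqref{eqn:t}, $t$ is a Laurent monomial in $a,b$, and $v$ is one
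in $a^2,b$. So $(s,t)$ and $(u,v)$ are given by rational expressions in $\chi$
whose denominators do not vanish on the family.
\end{proof}

\section{Components of irreducible representations}\label{sec:irreducible}

For a unimodular spectrum $\s=(\alpha,\beta)$ of rank $3$, let
$X_\s\subset\cX_3$ be the set of characters of irreducible representations with
these eigenvalues. By Lemma \ref{lem:schur} we need only consider $\s$ for which
one multiset has three distinct elements and the other has at least two. The
parity of $m$ is not used in this section, so by symmetry we may suppose that
$b_1,b_2,b_3$ are distinct.

Fix $B=\diag(b_1,b_2,b_3)$. Its centralizer in $\GL(3,\CC)$ is the diagonal torus
$T$, and its invariant subspaces are those spanned by some of the basis vectors
$e_1,e_2,e_3$. The coordinate projection $E_j$ onto $\CC e_j$ is a polynomial in
$B$. Hence each expression
\begin{equation}\label{eqn:cycle}
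A_{i_1i_2}A_{i_2i_3}\cdots A_{i_di_1}=\tr(E_{i_1}AE_{i_2}A\cdots E_{i_d}A)
\end{equation}
is the value of the character of $(A,B)$ on an element of $\CC\G$ that does not
depend on $A$. In particular this holds for the diagonal entries of $A$.

\begin{proposition}\label{prop:dim2}
If $\alpha=\{a,a,a'\}$ with $a\neq a'$, then $X_\s$ is locally closed and
isomorphic to $(\CC^*)^2-\{s_1+s_2=1\}$.
\end{proposition}

\begin{proof}
The diagonalizable matrices with eigenvalues $\alpha$ are $A=a\,\Id+(a'-a)P$,
where $P=(v_iw_j)$ has rank one and trace one. Put $s_j=P_{jj}=v_jw_j$, so that
$s_1+s_2+s_3=1$. If $w_j=0$, the line $\CC e_j$ is invariant under $A$ and $B$.
If $v_j=0$, so is the plane spanned by the other two basis vectors. If no $s_j$
vanishes, a non-zero invariant subspace contains some $e_j$, hence
$Pe_j=w_j(v_1,v_2,v_3)$, and being a coordinate subspace it is $\CC^3$.

So $(A,B)$ is irreducible exactly when $s_1s_2s_3\neq0$. In that case we can
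conjugate by $T$ to get $v_1=v_2=v_3=1$, and then every row of $P$ is
$(s_1,s_2,s_3)$. Thus $X_\s$ is the set of characters of a family parametrized by
$\{s\in(\CC^*)^3\,|\,s_1+s_2+s_3=1\}\cong(\CC^*)^2-\{s_1+s_2=1\}$. Since
$s_j=(A_{jj}-a)/(a'-a)$, Lemma \ref{lem:family} applies by \eqref{eqn:cycle}.
\end{proof}

\begin{proposition}\label{prop:dim4}
If $a_1,a_2,a_3$ are distinct, then $X_\s$ is locally closed and is the geometric
quotient $\cV/(\CC^*)^2$. It is irreducible of dimension $4$.
\end{proposition}

\begin{proof}
Let $\cO$ be the affine variety of matrices with characteristic polynomial
$\prod(\lambda-a_i)$. Sending $A$ to its eigenlines for $a_1,a_2,a_3$ identifies
$\cO$, $T$-equivariantly, with the variety of non-collinear triples in $\PP^2$;
both are $\GL(3,\CC)/T$. A subspace is invariant under $A$ and $B$ exactly when
it is a coordinate subspace spanned by eigenlines of $A$. So $(A,B)$ is
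irreducible exactly when the triple lies in $\cV$.

Let $f:\cO\to\cX_3$ send $A$ to the character of $(A,B)$. The ring $\CC[\cO]^T$
is spanned by the $T$-invariant monomials in the $A_{ij}$. In such a monomial
each index occurs as often as a row index as it does as a column index, so the
monomial is a product of cycles \eqref{eqn:cycle}. Hence
$f^*:\CC[\cX_3]\to\CC[\cO]^T$ is onto. That is, $f$ is the quotient map
$\cO\to\cO/\!/T=\Spec\CC[\cO]^T$ followed by a closed embedding.

The irreducible characters in $\cO/\!/T$ form the open subset $X_\s$, whose
preimage is $\cV$. The fibres over $X_\s$ are single $T$-orbits, because
irreducible representations with the same character are conjugate and $T$ is the
centralizer of $B$. So $X_\s$ is the geometric quotient of $\cV$ by
$T/\CC^*=(\CC^*)^2$. This group acts freely by Schur's lemma, and $\cV$ is a
non-empty open subset of $(\PP^2)^3$. Thus $X_\s$ is irreducible of dimension
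$6-2=4$.
\end{proof}

\section{The number of components}\label{sec:number}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (1) and (2) are Propositions \ref{prop:TR} and \ref{prop:PR}. The
irreducible characters are the disjoint union of the $X_\s$. By
Lemma \ref{lem:count}, the number of $\s$ as in Proposition \ref{prop:dim4} is
$$
\frac3{mn}\binom n3\binom m3=\frac1{12}(n-1)(n-2)(m-1)(m-2).
$$
The number of $\s$ as in Proposition \ref{prop:dim2}, with the double eigenvalue
in either $\alpha$ or $\beta$, is
$$
\frac3{mn}\left(n(n-1)\binom m3+m(m-1)\binom n3\right)
=\frac12(n-1)(m-1)(n+m-4).
$$
This proves (3).

The strata are disjoint, irreducible and locally closed, so one of them can lie
in the closure of another only if it has smaller dimension. On the closure of a
$4$-dimensional stratum, the characteristic polynomials of $\rho(x)$ and
$\rho(y)$ are constant and have simple roots. This fails on every
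$2$-dimensional stratum: on the reducible ones the eigenvalues of $\rho(x)$ vary,
and on the others $\rho(x)$ or $\rho(y)$ has a double eigenvalue. So the closures
of the strata are the irreducible components of $\cX_3$. The last assertion is
the following corollary of what has been proved.
\end{proof}

\begin{corollary}\label{cor:mn}
Let $m,n\geq2$, and let $d_i$ be the number of irreducible components of $\cX_3$
of dimension $i$. Then $d_2$ and $d_4$ determine $m,n$ up to order.
\end{corollary}

\begin{proof}
Put $p=(m-1)(n-1)$ and $q=(m-2)(n-2)$, so that $m+n=p-q+3$. The number of
partially reducible strata is $e=[\frac n2]\frac{m-1}2$, and $0\leq e<p$. We have
$$
d_4=\tfrac1{12}\,pq,\qquad d_2=1+e+\tfrac12\,p\,(p-q-1).
$$
Hence $d_2+6d_4-1=\binom p2+e$, and $p$ is the only positive integer with
$$
\binom p2\leq d_2+6d_4-1<\binom{p+1}2 .
$$
From $p$ we obtain $q=12d_4/p$, then $m+n=p-q+3$ and $mn=p+m+n-1$.
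\end{proof}

\end{document}
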